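# Variational bifurcation beyond the J-homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a family of functionals that are invariant under a compact Lie group $G$ and have a trivial branch of critical points with Fredholm Hessians. We prove that critical points bifurcate whenever the equivariant family index of the Hessians has infinite order. For one parameter, this says that nonzero equivariant spectral flow forces bifurcation for every $G$. It removes the hypothesis, due to Smoller and Wasserman (1990), that $G$ is "nice". For several parameters, every component of the odd Chern character forces bifurcation. At isolated singular parameters we also prove a converse in a stable range. The proof replaces the Conley index by a closed manifold, whose equivariant analytic torsion recovers the linear data through the nonvanishing of Dirichlet $L$-functions.

## 1. Introduction

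Let a compact Lie group $G$ act continuously and orthogonally on a real separable Hilbert space $H$, possibly of finite dimension. A **family** over a metrizable space $X$ is a real function $f$, defined near $X\times\{0\}$ in $X\times H$, such that:

- each $f_\lambda=f(\lambda,\cdot)$ is $G$-invariant and $C^2$, and $f$, $\nabla f$, $D^2f$ are jointly continuous;
- $f_\lambda(0)=0$ and $\nabla f_\lambda(0)=0$;
- the Hessian $L_\lambda$ of $f_\lambda$ at $0$ is Fredholm.

We call $\lambda$ a **bifurcation point** if $(\lambda,0)$ lies in the closure of $\{(\lambda',u):u\ne0,\ \nabla f_{\lambda'}(u)=0\}$. The basic problem, going back to Krasnoselskii, is to decide from $L$ alone whether bifurcation must occur.

For a Euclidean space or bundle $E$, write $S^E$ for the unit sphere, or sphere bundle, of $E\oplus\mathbb R$.

### 1.1 Previous results

**One parameter.** Let $X=[0,1]$, with $L_0$ and $L_1$ invertible. Fitzpatrick, Pejsachowicz and Recht proved that nonzero spectral flow forces bifurcation [FPR]; see [PW] for continuous families. Alexander and Fitzpatrick proved a converse without symmetry [AF].

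Call $G$ *nice* if a $G$-homotopy equivalence $S^E\simeq S^F$ implies that the representations $E$ and $F$ are isomorphic. For nice groups and finite Morse indices, Smoller and Wasserman proved that a change of the negative eigenspace, as a representation, forces bifurcation [SW]. Izydorek, Janczewska, Starostka and Waterstraat unified these existence theorems [IJSW]. They showed that, for nice $G$, bifurcation occurs if the equivariant spectral flow $\operatorname{sf}_G(L)\in RO(G)$ of [IJW] is nonzero. See [GPW] for a recent discussion.

Niceness already fails for $\mathbb Z/5$. It cannot be removed by comparing Conley indices, since these are the homotopy types of the spheres $S^E$.

**Several parameters.** Spectral flow along paths gives a bifurcation invariant in cohomological degree one [PW]. The known stable invariants of higher degree pass through the $J$-homomorphism. See Alexander [Al] and Pejsachowicz [Pe] for general equations, and Bartsch [Ba] for the Conley index over a parameter space. Without symmetry, these higher invariants lie in finite groups.

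In both settings one passes from a vector space or bundle to the homotopy type of its sphere. We show that, for variational problems, the information lost in this passage also forces bifurcation.

### 1.2 New results

**Theorem A.** *Let $G$ be any compact Lie group, and let $f$ be a family over $[0,1]$ with $L_0,L_1$ invertible. If $\operatorname{sf}_G(L)\neq0$ in $RO(G)$, then $f$ has a bifurcation point.*

For an irreducible complex representation $\rho$, let $L^\rho$ be the family induced by $L$ on $\operatorname{Hom}_G(\rho,H\otimes\mathbb C)$. If $(X,A)$ is a compact pair and $L$ is invertible over $A$, there is a family index
$$\operatorname{ind}L^\rho\in K^1(X,A).$$
Denote the components of its Chern character by
$$\operatorname{sf}_j(L^\rho)\in H^{2j+1}(X,A;\mathbb Q),\qquad j\ge0.$$
The class $\operatorname{sf}_0$ is spectral flow. By naturality, these rational classes are defined for arbitrary pairs. Our main theorem is the following.

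**Theorem B.** *Let $G$ be any compact Lie group. Let $f$ be a family over a connected finite CW complex $X$, with $L$ invertible over a nonempty subcomplex $A$. Suppose that some $\operatorname{ind}L^\rho$ has infinite order, or equivalently that some $\operatorname{sf}_j(L^\rho)$ is nonzero. Then $f$ has a bifurcation point.*

The Hessians may be strongly indefinite and need not be compact perturbations of a fixed operator. To my knowledge, Theorem B is new for $j>0$ even when $G$ is trivial.

The hypothesis $A\ne\emptyset$ is necessary. On $\mathbb R\oplus H$, the function $x^3+x\|u\|^2+\frac12\langle L_\lambda u,u\rangle$ has no nonzero critical point, whatever $L$ is.

**Corollary 1.** *Let $f$ be a family over a connected $n$-manifold $\Lambda$ without boundary, with $L$ invertible over a nonempty subset $A$. If $\operatorname{sf}_j(L^\rho)\neq0$ in $H^{2j+1}(\Lambda,A;\mathbb Q)$, then the bifurcation set has covering dimension at least $n-2j-1$.*

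Now let $X=D^k$ be a small closed ball about $0\in\mathbb R^k$, and let $L_\lambda$ be invertible for $\lambda\neq0$. The eigenvalues that emerge from $\ker L_0$ give negative and positive $G$-bundles $E^-$ and $E^+$ over $S^{k-1}$. For a real irreducible representation $\sigma$, their multiplicity bundles $E^\pm[\sigma]$ are vector bundles over $\mathbb D_\sigma=\operatorname{End}_G(\sigma)\in\{\mathbb R,\mathbb C,\mathbb H\}$. Define the **local index**
$$\nu(L)=[E^-]\in KO_G(S^{k-1})/RO(G)=\bigoplus_\sigma\widetilde K_{\mathbb D_\sigma}(S^{k-1}).$$
For $k=1$ this is $\operatorname{sf}_G(L)$, up to sign.

We say that $L$ **forces bifurcation** if every family with Hessians $L$ near $\lambda=0$ bifurcates at $0$. We say that $L$ is **in the stable range** if, for each $\sigma$, the two bundles $E^\pm[\sigma]$ both have rank at least $k$ or one has rank zero. This is automatic for $k=1$.

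**Theorem C.**

*(a) If $\nu(L)$ has infinite order, then $L$ forces bifurcation. For $k\equiv0,1\pmod4$ this covers every nonzero local index.*

*(b) Let $G$ be abelian (for example trivial), finite of odd order, or a symmetric group. Then, for every $k$, $\nu(L)\neq0$ implies that $L$ forces bifurcation.*

*(c) If $\nu(L)=0$ and $L$ is in the stable range, then $L$ does not force bifurcation.*

Thus, for one parameter and every $G$, an isolated singular parameter forces bifurcation **if and only if** its equivariant spectral flow is nonzero. Without symmetry and in the stable range, the same equivalence holds for $\nu(L)$ with any number of parameters. We do not decide which classes of finite order force bifurcation for general $G$ and $X$.

### 1.3 Examples

**Equal Conley indices.** Let the generator of $G=\mathbb Z/5$ act on $\mathbb C_a=\mathbb C$ by $e^{2\pi ia/5}$. On $\mathbb C_1^2\oplus\mathbb C_2^2$ take $L_\lambda=\operatorname{diag}(\lambda,-\lambda)$, for $\lambda\in[-1,1]$. Squaring the coordinates gives an equivariant map $S(\mathbb C_1^2)\to S(\mathbb C_2^2)$ of degree $4$. Modifying it near one free orbit gives degree $-1$, hence a $G$-homotopy equivalence. So the equivariant Conley indices at the two ends agree. Nevertheless, every invariant family with these Hessians bifurcates.

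**Five parameters without symmetry.** For $(t,q)\in\mathbb R\times\mathbb H$, take the direct sum of $24$ copies of
$$\begin{pmatrix}t&q\\ \bar q&-t\end{pmatrix}.$$
All spectral flows vanish. The negative bundle over $S^4$ is $24$ times the Hopf bundle, so its image in $\widetilde J(S^4)=\mathbb Z/24$ vanishes too. Theorem C gives bifurcation.

**Subharmonics.** Take a path of time-$1$-periodic Hamiltonian systems with equilibrium $0$, nondegenerate in period $m$ at both ends. After a cutoff, the action functionals on $H^{1/2}(\mathbb R/m\mathbb Z,\mathbb R^{2n})$ form a $\mathbb Z/m$-invariant family. For $\omega^m=1$, let $s(\omega)$ be the spectral flow of the Hessians on functions with $z(t+1)=\omega z(t)$. By Theorem A, a single nonzero $s(\omega)$ gives bifurcating $m$-periodic solutions. Ordinary spectral flow, applied to all periods dividing $m$, sees only the sums of $s(\omega)$ over roots of a given order.

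### 1.4 Method and sources

If there is no bifurcation, we construct a smooth bundle of closed $G$-manifolds whose fibre at a nondegenerate parameter is $S^{E^-}\times S^{E^+}$. We then apply Stokes' theorem to its torsion class.

The idea that torsion distinguishes representation spheres is due to Reidemeister, Franz and de Rham; see [dR, LR]. The hypersurfaces in §3 are relatives of Waldhausen's tubes [Wal], and the auxiliary cubic variable is modelled on the doubling trick for generating functions in [ACGK]. That paper applies Bökstedt's theorem on tubes to nearby Lagrangians, and [AIS] studies the non-equivariant higher torsion of tubes. Our main cited input is the theorem of Bismut and Goette stated in §4.

## 2. Two standard tools

Homology and cohomology are singular, with rational coefficients unless stated otherwise. For a real $G$-bundle $E$ over a trivial $G$-space, put $E_\rho=\operatorname{Hom}_G(\rho,E\otimes\mathbb C)$. We write $\operatorname{ch}_j$ for the degree-$2j$ part of the Chern character.

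**The index** [AS; Wat, §2]. The class $\operatorname{ind}L^\rho$ is the index bundle of $L^\rho_\lambda+is$, for $(\lambda,s)\in X\times\mathbb R$. It is natural, additive and homotopy invariant, and it vanishes for invertible families. On an interval it is the spectral flow. If $\dim H<\infty$, Bott periodicity identifies it, up to sign, with the coboundary of the negative bundle over $A$. Hence
$$\operatorname{sf}_j(L^\rho)=\pm\,\delta\operatorname{ch}_j\big(E^-(L)_\rho\big),\qquad \delta:H^{2j}(A)\to H^{2j+1}(X,A).\tag{1}$$

**Lyapunov–Schmidt reduction** [PW; IJSW, §5.2]. Let $H=H_1\oplus W$ be an invariant orthogonal splitting with $\dim W<\infty$. Suppose that
$$L=\begin{pmatrix}T&C\\C^*&D\end{pmatrix}$$
with every $T_\lambda$ invertible. Solving the $H_1$-component of $\nabla f=0$ gives a family on $W$ with the same bifurcation points. Its Hessian is $R=D-C^*T^{-1}C$, and
$$L=\Xi^*(T\oplus R)\,\Xi,\qquad \Xi=\begin{pmatrix}1&T^{-1}C\\0&1\end{pmatrix}.\tag{2}$$

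## 3. A bundle of closed manifolds

**Proposition 2.** *Let $W$ be a finite-dimensional orthogonal representation and $M$ a compact smooth manifold with boundary. Let $f$ be a family on $W$ over $M$ without bifurcation points. Suppose $L$ is invertible over $\partial M$, with negative and positive bundles $E^\pm$.*

*Then there is a smooth bundle $Z^+\to M$ of compact $G$-manifolds, with fibrewise boundary $Z\to M$, such that over $\partial M$:*

1. *$Z$ is equivariantly isomorphic to the fibre product $S^{E^-}\times_{\partial M}S^{E^+}$;*
2. *$Z^+$ is equivariantly fibre homotopy equivalent to $S^{E^-}$.*

*Here $E^\pm$ are replaced by isomorphic smooth Euclidean $G$-bundles.*

**Proof.** Replace $f_\lambda(x)$ by $r^{-2}f_\lambda(rx)$ with $r$ small. By compactness, we may assume that each $f_\lambda$ is defined for $|x|\le3$ and has no critical point in $0<|x|\le1$. We may also assume that, for some $\mu>0$,
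$$|L_\lambda x|\ge2\mu|x|,\qquad|\nabla f_\lambda(x)-L_\lambda x|\le\mu|x|\qquad(\lambda\in\partial M,\ |x|\le1).\tag{3}$$

*Step 1: a regular hypersurface.* Choose a smooth $\kappa:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Put $q_\lambda(x)=\frac12\langle L_\lambda x,x\rangle$. For $t\in[0,1]$, define functions on all of $W$ by
$$a_{\lambda,t}(x)=q_\lambda(x)+t\kappa(|x|)\big(f_\lambda(x)-q_\lambda(x)\big),\qquad \phi_t(x)=\big(1-t\kappa(4|x|)\big)|x|^2.$$
On $W\times\mathbb R$ set
$$\Phi_{\lambda,t}(x,w)=w\big(w^2+\phi_t(x)-1\big)-N\,a_{\lambda,t}(x).$$
Let $M'=(M\times\{1\})\cup(\partial M\times[0,1])$, which is $M$ with an external collar. We claim that, for large $N$, zero is a regular value of $\Phi_{\lambda,t}$ for all $(\lambda,t)\in M'$.

At a critical point,
$$3w^2+\phi_t(x)=1,\qquad N\nabla a_{\lambda,t}(x)=w\nabla\phi_t(x).$$
Since $\phi_t\ge0$, and $\phi_t(x)=|x|^2$ for $|x|\ge\frac12$, the first equation gives $|w|\le1$ and $|x|\le1$. There is a constant $C_0$ with $|\nabla\phi_t(x)|\le C_0|x|$ for all $t,x$. The second equation therefore gives
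$$N|\nabla a_{\lambda,t}(x)|\le C_0|x|.$$

If $\lambda\in\partial M$, then (3) gives $|\nabla a_{\lambda,t}(x)|\ge\mu|x|$. So $x=0$ once $N>C_0/\mu$.

If $t=1$, then $\nabla a_{\lambda,1}(x)=\nabla f_\lambda(x)$. This gradient is bounded away from zero on $M\times\{\frac14\le|x|\le1\}$, so $|x|<\frac14$ for large $N$. There $\nabla\phi_1=0$. Hence $\nabla f_\lambda(x)=0$, and again $x=0$.

In both cases $w=\pm1/\sqrt3$, and the critical value $w^3-w$ is nonzero. This proves the claim. Fix such an $N$.

*Step 2: compactification.* The difference $\Phi_{\lambda,t}-\Phi_{\lambda,0}$ vanishes for $|x|\ge2$ and is uniformly $O(1+|w|)$. For large $w_0$ put
$$\widetilde\Phi_{\lambda,t}=\Phi_{\lambda,0}+\kappa(w/w_0)\,(\Phi_{\lambda,t}-\Phi_{\lambda,0}).$$
This differs from $\Phi_{\lambda,t}$ only within $\{|x|\le2,\ |w|\ge w_0\}$. On that set $w^3$ dominates and neither function vanishes. So zero is still a regular value. Moreover, $\widetilde\Phi_{\lambda,t}=\Phi_{\lambda,0}$ outside a fixed compact set.

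Let $\Sigma$ be the unit sphere of $W\oplus\mathbb R^2$. For $y=(x,w)$ use the stereographic coordinates
$$(\xi,s,s')=\frac{(2x,\ 2w,\ |y|^2-1)}{|y|^2+1}\in\Sigma.$$
Since $\Phi_{\lambda,0}(y)=w(|y|^2-1)-Nq_\lambda(x)$, we have
$$\frac{4\,\Phi_{\lambda,0}(y)}{(1+|y|^2)^2}=2ss'-Nq_\lambda(\xi).\tag{4}$$
The right side is smooth on $\Sigma$. At the pole $(0,0,1)$ its differential is $2\,ds\neq0$, even if $q_\lambda$ is degenerate.

Consequently, the functions $4(1+|y|^2)^{-2}\widetilde\Phi_{\lambda,t}$ define a continuous map
$$M'\longrightarrow\mathcal R=\{\Psi\in C^1(\Sigma)^G:\ 0\text{ is a regular value of }\Psi\}.$$
On $\partial M'=\partial M\times\{0\}$, this map is the nondegenerate quadratic form (4).

*Step 3: smoothing.* Every nondegenerate invariant quadratic form on $W\oplus\mathbb R^2$ restricts to an element of $\mathcal R$. Approximate $L|_{\partial M}$ by a smooth family and deform that family linearly to its sign. This deforms (4), within $\mathcal R$, to
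$$\big(|\xi^-|^2+s_1^2\big)-\big(|\xi^+|^2+s_2^2\big),\qquad s_{1,2}=(s\pm s')/\sqrt2.\tag{5}$$
Here $\xi^\pm$ are the components of $\xi$ in smooth orthogonal invariant subbundles isomorphic to $E^\pm$.

Attach this homotopy on a further collar, stationary near its end, and identify the enlarged manifold with $M$. The set $\mathcal R$ is open, and smooth invariant functions are dense in $C^1(\Sigma)^G$. A partition of unity on $M$ therefore gives a smooth invariant function $\Psi:M\times\Sigma\to\mathbb R$ such that every $\Psi_\lambda$ lies in $\mathcal R$ and $\Psi$ equals (5) over $\partial M$.

Put $Z=\{\Psi=0\}$ and $Z^+=\{\Psi\ge0\}$. By Ehresmann's theorem, applied with an invariant connection, these are equivariantly locally trivial smooth bundles over $M$.

On $\Sigma$ the two brackets in (5) add up to $1$. So over $\partial M$, the set $Z$ is where both equal $\frac12$, which is the asserted product of spheres. The set $Z^+$ is where the first is at least $\frac12$, and it deformation retracts onto $S^{E^-}$. ∎

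## 4. The torsion theorem of Bismut and Goette

Let $Z\to B$ be a smooth bundle of closed manifolds over a compact manifold, with a smooth $G$-action preserving each fibre. Assume that every integral cohomology group of a fibre is $0$ or $\mathbb Z$. The flat bundle $\mathcal H$ of fibrewise complex cohomology then has an invariant parallel metric $h_0$ in which integral generators have length one.

Choose an invariant vertical metric and an invariant horizontal distribution. For $g\in G$, let $\mathcal T_g$ be the equivariant analytic torsion form with trivial coefficients, in the Chern normalization [BL, BG]. It satisfies
$$d\mathcal T_g=-\operatorname{ch}^\circ_g(\mathcal H,h_{L^2}).$$
Here $\operatorname{ch}^\circ_g$ is the odd characteristic form of a flat bundle with metric, and it vanishes for parallel metrics. Adding the transgression form from $h_0$ to $h_{L^2}$ therefore gives a closed form. By the anomaly formula of [BG], its class
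$$\tau_g(Z)=\big[\mathcal T_g+\widetilde{\operatorname{ch}}{}^\circ_g(\mathcal H,h_0,h_{L^2})\big]\in H^{\rm even}(B;\mathbb C)$$
is independent of the choices and natural under pullback.

For a real $G$-bundle $E$, write $E\otimes\mathbb C=\bigoplus_\theta E_\theta$, where $g$ acts on $E_\theta$ by $e^{i\theta}$ and $\theta\in\mathbb R/2\pi\mathbb Z$. Using analytic continuation in $s$, put
$$J_j(\theta)=\frac14\,\frac{\partial}{\partial s}\bigg|_{s=-j}\ \sum_{n\ge1}\frac{e^{in\theta}+(-1)^je^{-in\theta}}{n^s},$$
$$\mathcal J_g(E)=\sum_{j\ge0}\sum_\theta J_j(\theta)\operatorname{ch}_j(E_\theta)-J_0(0)\operatorname{rk}E.\tag{6}$$
This is the additive class denoted ${}^0J_g$ in [BG].

**Theorem** (Bismut–Goette [BG, Theorem 0.1], special case). *Suppose $Z$ carries an invariant fibrewise Morse function whose gradient, for an invariant vertical metric, is Morse–Smale on every fibre. Suppose the indices of distinct critical points in a fibre differ by at least two, so that the critical points form $G$-fixed sections $p$. Let $T_p^s$ and $T_p^u$ be the positive and negative bundles of the Hessian along $p$. Then*
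$$\tau_g(Z)=\sum_p(-1)^{\operatorname{rk}(T^u_p)^g}\big(\mathcal J_g(T_p^s)-\mathcal J_g(T_p^u)\big).\tag{7}$$

The general formula has two further terms. One is the torsion form of the Thom–Smale complex, which vanishes here because the differential is zero and the metric is the parallel metric $h_0$. The other contains $\operatorname{ch}^\circ_g$ of the coefficient bundle, which vanishes for trivial coefficients. In degree zero the theorem is due to Bismut and Zhang [BZ]. A different sign or normalization convention changes each degree by a nonzero factor, which does not affect our argument.

**Lemma 3.** *Let $E^\pm\to B$ be Euclidean $G$-bundles of constant ranks $d_\pm$, with $2\le d_-\le d_+-2$. Suppose $(E^-)^g$ has odd rank and $(E^+)^g$ has even rank. Then*
$$\tau_g\big(S^{E^-}\times_BS^{E^+}\big)=4\,\mathcal J_g(E^-).$$

**Proof.** Use the sum of the two height functions and the product of the round metrics. The gradient is a product of Morse–Smale gradients, so it is Morse–Smale. The four critical sections have negative bundles $0$, $E^-$, $E^+$ and $E^-\oplus E^+$. With $\mathcal J^\pm=\mathcal J_g(E^\pm)$, formula (7) gives
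$$(\mathcal J^-+\mathcal J^+)-(\mathcal J^+-\mathcal J^-)+(\mathcal J^--\mathcal J^+)+(\mathcal J^-+\mathcal J^+)=4\mathcal J^-.\qquad∎$$

## 5. The finite-dimensional theorem

**Proposition 4.** *In the situation of Proposition 2, let $M$ be oriented and of dimension $2j+1$. Then, for every $\rho$,*
$$\int_{\partial M}\operatorname{ch}_j(E^-_\rho)=0.$$

For $M=[0,1]$ this says that $E^-(L_0)\cong E^-(L_1)$ as representations.

**Proof.** We may assume that $M$ is connected and $\partial M\ne\emptyset$. Define
$$c(g)=\sum_\rho\operatorname{tr}\rho(g)\int_{\partial M}\operatorname{ch}_j(E^-_\rho).$$
The sum is finite. Since characters are linearly independent, it suffices to prove $c=0$.

Fix $g$ and put $a_\theta=\int_{\partial M}\operatorname{ch}_j(E^-_\theta)$. The bundle $E^-_{-\theta}$ is conjugate to $E^-_\theta$, so $a_{-\theta}=(-1)^ja_\theta$. Hence
$$c(g^n)=\sum_\theta a_\theta e^{in\theta},\qquad c(g^{-n})=(-1)^jc(g^n).\tag{8}$$
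In particular, restricting the action to a subgroup restricts the function $c$. Consider the meromorphically continued series
$$D_g(s)=\sum_{n\ge1}c(g^n)\,n^{-s}.$$

*Step 1: $D_g'(-j)=0$ for every $g$. If $j=0$, then also $c(e)=0$.*

The fibres of $Z^+$ are all equivariantly diffeomorphic. Over $\lambda\in\partial M$, the $g$-fixed set of the fibre is homotopy equivalent to a sphere of dimension $\dim(E^-_\lambda)^g$. So the ranks of $E^\pm$ and $(E^\pm)^g$ are constant on all of $\partial M$. For $j=0$ it follows that
$$c(e)=\int_{\partial M}\operatorname{rk}E^-=0.$$

Add $|v|^2-|v'|^2$ to $f$, with $G$ acting trivially on the new variables. This creates no bifurcation and does not change $c$. By choosing the numbers of new variables, we arrange the hypotheses of Lemma 3.

Apply Proposition 2 to the enlarged family. The class $\tau_g(Z)$ is defined on all of $M$, and it restricts to $4\mathcal J_g(E^-)$ on $\partial M$. By Stokes' theorem, (6) and (8),
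$$0=\int_{\partial M}\mathcal J_g(E^-)=\sum_\theta J_j(\theta)\,a_\theta=\tfrac12D_g'(-j).$$
The constant term in (6) integrates to zero.

*Step 2: $c=0$ when $G=\mathbb Z/m$.*

We use induction on $m$, for all families over $M$ at once, and write the group additively.

Let $m=1$. If $j=0$, use Step 1. If $j$ is odd, use (8). If $j>0$ is even, Step 1 gives $c(0)\zeta'(-j)=0$, and the trivial zeros of $\zeta$ are simple.

Let $m>1$. A nonunit $n\in\mathbb Z/m$ generates a proper subgroup, so $c(n)=0$ by induction. Therefore
$$c=\sum_\chi c_\chi\,\chi,$$
where $\chi$ runs over the Dirichlet characters modulo $m$. By (8), only characters with $\chi(-1)=(-1)^j$ occur.

We next show that only primitive characters occur. Let $d<m$ divide $m$, and put $\Gamma=d\mathbb Z/m\mathbb Z$. By equivariance of the gradient, critical points of $f_\lambda|_{W^\Gamma}$ are critical points of $f_\lambda$. So the restriction is a $\mathbb Z/d$-invariant family without bifurcation. Its negative bundle is $(E^-)^\Gamma$, and its function $c$ is the average of the original one over cosets of $\Gamma$. By induction, for every unit $u$,
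$$0=\sum_{n\equiv u\ (d)}c(n)=|U_d|\sum_{\chi|_{U_d}=1}c_\chi\,\chi(u),$$
where $U_d=\{v\in(\mathbb Z/m)^\times:v\equiv1\ (d)\}$. Hence $c_\chi=0$ whenever $\chi$ is trivial on $U_d$. This removes all imprimitive characters.

Now apply Step 1 to each unit $u$, regarded as an element of $G$. It gives
$$\sum_\chi c_\chi\,\chi(u)\,L'(-j,\chi)=0,$$
where $L(s,\chi)$ is the Dirichlet $L$-function. Thus $c_\chi L'(-j,\chi)=0$ for every $\chi$.

Let $\chi$ be primitive with $\chi(-1)=(-1)^j$, and let $\epsilon\in\{0,1\}$ have the parity of $j$. By the functional equation, the value at $s=-j$ of the entire function
$$(m/\pi)^{(s+\epsilon)/2}\,\Gamma\!\left(\tfrac{s+\epsilon}2\right)L(s,\chi)$$
is a nonzero multiple of $L(1+j,\bar\chi)$. This number is nonzero, by the Euler product if $j>0$ and by Dirichlet's theorem if $j=0$. The gamma factor has a simple pole at $s=-j$, so $L(s,\chi)$ has a simple zero there. Hence $L'(-j,\chi)\neq0$ and $c_\chi=0$.

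*Step 3: general $G$.*

By Step 2, $c$ vanishes on elements of finite order. These are dense in $G$, because each element lies in a closed abelian subgroup, which is the product of a torus and a finite group. Since $c$ is continuous, $c=0$. ∎

**Corollary 5.** *Let $f$ be a family without bifurcation points on a finite-dimensional representation, over a space $Y$. Suppose its Hessians are invertible over $B\subset Y$. Then every class $\operatorname{ch}_j(E^-_\rho)\in H^{2j}(B)$ extends to $Y$.*

**Proof.** By Thom's theorem, $H_{2j+1}(Y,B)$ is spanned by the classes of maps $(M,\partial M)\to(Y,B)$ from compact oriented manifolds [CF]. Pull $f$ back along such a map. By Proposition 4, $\delta\operatorname{ch}_j(E^-_\rho)$ vanishes on its class. So $\delta\operatorname{ch}_j(E^-_\rho)=0$, and the exact sequence of the pair gives the extension. ∎

## 6. Proofs of Theorems A and B

The index itself can obstruct a global finite-dimensional reduction over $X$. We pass to a bundle over $X$ on which reductions exist, and show that this loses no rational cohomology if there is no bifurcation.

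**Proof of Theorem B.** Suppose $f$ has no bifurcation point. Fix $\lambda_0\in A$.

*Step 1: normalization.* For $\lambda$ near $\lambda_1$, the space $\ker L_\lambda$ lies in a spectral subspace that is isomorphic to $\ker L_{\lambda_1}$ as a representation. By compactness, the set $\mathcal I$ of real irreducible representations occurring in the kernels is finite.

Let $H'$ be the Hilbert sum of countably infinitely many copies of each $\sigma\in\mathcal I$. Replace $H$ by $H\oplus H'\oplus H'$, and add $\frac12\|v\|^2-\frac12\|v'\|^2$ to $f$. Then compose $f$ with the positive operator $|L_{\lambda_0}|^{-1/2}$. Neither operation affects bifurcation or the indices. Now $Q=L_{\lambda_0}$ satisfies $Q^2=1$, and both eigenspaces of $Q$ contain every $\sigma\in\mathcal I$ with infinite multiplicity.

Let $H_{\mathcal I}$ be the sum of the isotypic components belonging to $\mathcal I$. By the Peter–Weyl theorem, there are finite-dimensional subspaces $V_1\subset V_2\subset\cdots$, invariant under $G$ and $Q$, whose union is dense in $H_{\mathcal I}$. Let $P_n$ be the orthogonal projection onto $V_n$.

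*Step 2: the bundle of invertible perturbations.* Let $\mathcal K$ be the Banach space of compact selfadjoint equivariant operators that vanish on $H_{\mathcal I}^\perp$. Put
$$Y=\{(\lambda,K)\in X\times\mathcal K:\ L_\lambda+K\text{ is invertible}\},\qquad\pi:Y\to X.$$
Each fibre is nonempty, since it contains the projection onto $\ker L_\lambda$.

The map $\pi$ is locally trivial. Given $(\lambda_1,K_1)\in Y$, put $T_\lambda=L_\lambda+K_1$. For $\lambda$ near $\lambda_1$, define $U_\lambda=(T_{\lambda_1}^{-1}T_\lambda)^{1/2}$ by the binomial series. Then $U_\lambda^*T_{\lambda_1}=T_{\lambda_1}U_\lambda$, so $U_\lambda^*T_{\lambda_1}U_\lambda=T_\lambda$. A local trivialization is
$$K\longmapsto K'=K_1+U_\lambda^*(K-K_1)U_\lambda,$$
because $L_\lambda+K'=U_\lambda^*(L_{\lambda_1}+K)U_\lambda$.

Put $F=\pi^{-1}(\lambda_0)$ and $B=\pi^{-1}(A)$. Let $Y_n$, $F_n$, $B_n$ be the subsets where $K=P_nKP_n$. We have $P_nKP_n\to K$ uniformly on compact subsets of $\mathcal K$. Since $Y$ is open in $X\times\mathcal K$, the straight-line homotopy moves any compact subset of $Y$ into $Y_n$ for large $n$. This homotopy preserves $\lambda$ and fixes points of $Y_n$. Hence the homology and homotopy groups of $Y$ and $F$, and the homology of $(Y,B)$, are the direct limits of those of the finite stages.

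*Step 3: reduction over $Y_n$.* Put $W_n=V_n\oplus V_n$. On $H\oplus W_n$ consider the family over $Y_n$ given by
$$\widehat f_{\lambda,K}(u,a,b)=f_\lambda(u)+\big\langle a+P_nu,\ b+\tfrac12Ku\big\rangle.$$
It arises from $f_\lambda(u)+\langle a,b\rangle$ by a unipotent triangular change of variables, so it has no bifurcation point. Its Hessian in the $u$-direction is the invertible operator $L_\lambda+K$. Lyapunov–Schmidt reduction gives a family on $W_n$ without bifurcation points. Call its Hessian $R$.

Let $h$ be the Hessian of $\langle a,b\rangle$. By (2),
$$L_\lambda\oplus h\quad\text{is congruent to}\quad(L_\lambda+K)\oplus R_{\lambda,K}.\tag{9}$$
The congruence is a product of two equivariant unipotent triangular operators, so it is homotopic to the identity through invertible operators.

It follows that $R$ is invertible over $B_n$ and that $\pi^*\operatorname{sf}_j(L^\rho)=\operatorname{sf}_j(R^\rho)$ on $(Y_n,B_n)$. The latter class vanishes by (1) and Corollary 5. Rational cohomology is dual to homology, so Step 2 gives
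$$\pi^*\operatorname{sf}_j(L^\rho)=0\quad\text{in }H^{2j+1}(Y,B).\tag{10}$$

*Step 4: the fibre.* The map $K\mapsto(Q+K)|_{V_n}$ identifies $F_n$ with the space of invertible selfadjoint equivariant operators on $V_n$. Taking the negative subspace $\gamma$ is a homotopy equivalence from this space to the Grassmannian of invariant subspaces of $V_n$. By Schur's lemma, each component of that Grassmannian is a product of Grassmannians over the $\mathbb D_\sigma$.

In the limit, the components of $F$ are distinguished by $[\gamma]-[E^-(Q|_{V_n})]\in RO(G)$. The component $F^0$ of $K=0$ is weakly equivalent to a finite product of copies of $BO$, $BU$ and $BSp$. Its rational cohomology is finite-dimensional in each degree. As a ring, it is generated by the stable classes $\operatorname{ch}_j(\gamma_\rho)$ with $j\ge1$.

Over $F_n$, the congruence (9) preserves the finite-dimensional space $V_n\oplus W_n$, and its left side is constant. Therefore $\gamma\oplus E^-(R)$ is a product $G$-bundle over $F_n$. Corollary 5, applied to $(Y_n,F_n)$, now shows that
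$$\text{every class }\operatorname{ch}_j(\gamma_\rho),\ j\ge0,\text{ extends from }F_n\text{ to }Y_n.\tag{11}$$

*Step 5: $\pi^*$ is injective.* Let $Y^0$ be the component of $Y$ containing $F^0$. By (11) with $j=0$, two points of $F_n$ that are joined in $Y_n$ have isomorphic representations $\gamma$. So $Y^0\cap F=F^0$, and $Y^0\to X$ is a fibre bundle with fibre $F^0$.

Suppose $z\in H_*(F^0)$ maps to zero in $H_*(Y^0)$. For large $n$, it is represented by a cycle in $F_n$ that bounds in $Y_n$. By (11), every polynomial in the classes $\operatorname{ch}_j(\gamma_\rho)$ vanishes on this cycle. By Step 4, $z=0$.

Dually, $H^*(Y^0)\to H^*(F^0)$ is onto. By the Leray–Hirsch theorem for the pair $(X,A)$, the map
$$\pi^*:H^*(X,A)\to H^*(Y^0,Y^0\cap B)$$
is injective. Together with (10), this gives $\operatorname{sf}_j(L^\rho)=0$ for all $j$ and $\rho$. The Chern character is a rational isomorphism for finite CW pairs, so every $\operatorname{ind}L^\rho$ has finite order. ∎

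**Proof of Theorem A.** The class $\operatorname{sf}_G(L)$ is defined as a sum of differences of finite-dimensional spectral subspaces. Decomposing these into isotypic components shows that its complexification is $\sum_\rho\operatorname{sf}(L^\rho)[\rho]$. Complexification $RO(G)\to R(G)$ is injective, so some $\operatorname{sf}(L^\rho)$ is nonzero. Apply Theorem B to $([0,1],\{0,1\})$. ∎

**Proof of Corollary 1.** The bifurcation set $\mathcal B$ is closed and, by the implicit function theorem, disjoint from $A$. Suppose $\dim\mathcal B\le n-2j-2$. Poincaré–Alexander duality, with coefficients in the orientation system $o$, gives
$$H_i(\Lambda,\Lambda\setminus\mathcal B)\cong\check H_c^{\,n-i}(\mathcal B;o)=0\qquad(i\le2j+1).$$
So $\Lambda\setminus\mathcal B$ is connected, and every class in $H_{2j+1}(\Lambda,A)$ comes from $(\Lambda\setminus\mathcal B,A)$. Such a class is carried by a map from a finite CW pair, which we may take connected and with nonempty subcomplex. By Theorem B, $\operatorname{sf}_j(L^\rho)$ vanishes on it. Thus $\operatorname{sf}_j(L^\rho)=0$, a contradiction. ∎

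## 7. Proof of Theorem C

Put $W=\ker L_0$. We may assume $W\ne0$. Let $\Pi_\lambda$ be the spectral projection for the eigenvalues emerging from $0$. For small $\lambda$, the orthogonal polar factor of
$$\Pi_\lambda\Pi_0+(1-\Pi_\lambda)(1-\Pi_0)$$
is equivariant and carries $W$ onto the range of $\Pi_\lambda$. After this change of variables,
$$L_\lambda=T_\lambda\oplus\ell_\lambda\quad\text{on }W^\perp\oplus W.$$
Here $T_\lambda$ is invertible, $\ell_0=0$, and $E^\pm$ are the spectral bundles of $\ell$ over $S^{k-1}$. Any family with Hessians $L$ reduces to a family on $W$ with Hessians $\ell$.

**(a)** By Bott periodicity, a local index of infinite order requires $k=2j+1$ and $\int_{S^{2j}}\operatorname{ch}_j(E^-_\rho)\ne0$ for some $\rho$. Proposition 4 with $M=D^k$ then gives a bifurcation point, which must be $0$.

For $k\equiv0\pmod4$, the reduced real, complex and quaternionic $K$-groups of $S^{k-1}$ all vanish. For $k\equiv1\pmod4$ they are all $\mathbb Z$. This gives the second assertion.

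**(b)** Suppose there is no bifurcation. By (a), $\nu(L)$ has finite order, so its components of complex type vanish. The listed groups have no irreducible representations of quaternionic type. It remains to treat $k\equiv2,3\pmod8$ and the classes
$$[E^-[\sigma]]\in\widetilde{KO}(S^{k-1})=\mathbb Z/2$$
for $\sigma$ of real type.

Let $\Gamma\subset G$ be a closed subgroup. Apply Proposition 2 with $M=D^k$. The bundle $(Z^+)^\Gamma$ is trivial, so $S^{(E^-)^\Gamma}$ is fibre homotopy trivial. In these dimensions the $J$-homomorphism is injective on $\widetilde{KO}(S^{k-1})$. For $k=2,3$ this follows from the Stiefel–Whitney classes $w_1,w_2$, and in general it is Adams' theorem [Ad]. Hence
$$0=[(E^-)^\Gamma]=\sum_{\sigma\text{ of real type}}(\dim\sigma^\Gamma)\,[E^-[\sigma]]\qquad\text{for every }\Gamma.$$

For the listed groups, the functions $\Gamma\mapsto\dim\sigma^\Gamma\bmod2$ are linearly independent:

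- For abelian $G$, these $\sigma$ are characters with values $\pm1$. Use $\Gamma=G$ and $\Gamma=\ker\sigma$.
- For $G$ of odd order, only the trivial representation has real type.
- For symmetric groups, Young subgroups give the unitriangular Kostka matrix.

Therefore $\nu(L)=0$.

**(c)** The map from the Grassmannian of $a$-planes in $\mathbb D^{a+b}$ to the stable classifying space is at least $\min(a,b)$-connected. The hypotheses therefore imply that $\ell|_{D^k\setminus0}$ is null-homotopic among the invertible selfadjoint equivariant operators on $W$.

By homotopy extension, $\ell_\lambda/\|\ell_\lambda\|$ extends from $(D^k\setminus0)\times\{0\}$ to a map $\widehat\ell$ on $(D^k\times[0,1])\setminus\{(0,0)\}$, with values in such operators of norm one. Put
$$\ell(\lambda,s)=(\|\ell_\lambda\|+s)\,\widehat\ell(\lambda,s),\qquad\ell(0,0)=0.$$
This map is continuous, equals $\ell_\lambda$ at $s=0$, and is invertible for $s>0$. We may also assume it is smooth for $s>0$, by approximating it there with error less than $\min\big(s,\frac12\|\ell(\lambda,s)^{-1}\|^{-1}\big)$.

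Choose a smooth nonincreasing function $s:[0,\infty)\to(0,1]$ that tends to $0$ so slowly that $b(\lambda,t)=\ell(\lambda,s(t))$ satisfies
$$\|\partial_tb\|\le\|b^{-1}\|^{-1},\qquad \sup_\lambda\big(\|\partial_tb\|+\|\partial_t^2b\|\big)\to0\quad(t\to\infty).$$
To do this, traverse each interval $[\frac1{n+1},\frac1n]$ by a smooth step that is constant near its ends, and stretch that step over a sufficiently long time. Compactness of $D^k\times[\frac1{n+1},\frac1n]$ gives the estimates.

For $0<|x|<1$ define
$$\bar f_\lambda(x)=\tfrac12\big\langle b(\lambda,-\log|x|)\,x,\ x\big\rangle,\qquad\bar f_\lambda(0)=0.$$
This function is invariant. For $x\neq0$,
$$\nabla\bar f_\lambda(x)=bx-\frac{\langle(\partial_tb)x,x\rangle}{2|x|^2}\,x,$$
and so
$$|\nabla\bar f_\lambda(x)|\ge\tfrac12\|b^{-1}\|^{-1}|x|>0.$$
The Hessian at $x$ is $b+O(\|\partial_tb\|+\|\partial_t^2b\|)$. It tends to $\ell_\lambda$ as $x\to0$, uniformly in $\lambda$. Hence $\bar f$ is a family with Hessians $\ell$.

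Finally, the family $\frac12\langle T_\lambda u,u\rangle+\bar f_\lambda(x)$ on $W^\perp\oplus W$ has Hessians $L$ and no nonzero critical point. ∎

## References

[ACGK] M. Abouzaid, S. Courte, S. Guillermou, T. Kragh, *Twisted generating functions and the nearby Lagrangian conjecture*, arXiv:2011.13178.

[Ad] J. F. Adams, *On the groups J(X), IV*, Topology 5 (1966), 21–71.

[AF] J. C. Alexander, P. M. Fitzpatrick, *Spectral flow is a complete invariant for detecting bifurcation of critical points*, Trans. Amer. Math. Soc. 368 (2016).

[AIS] D. Álvarez-Gavela, K. Igusa, M. Sullivan, *Legendrian and Lagrangian higher torsion*, arXiv:2603.28007.

[Al] J. C. Alexander, *Bifurcation of zeroes of parametrized functions*, J. Funct. Anal. 29 (1978), 37–53.

[AS] M. F. Atiyah, I. M. Singer, *Index theory for skew-adjoint Fredholm operators*, Publ. Math. IHÉS 37 (1969), 5–26.

[Ba] T. Bartsch, *The Conley index over a space*, Math. Z. 209 (1992), 167–177.

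[BG] J.-M. Bismut, S. Goette, *Families torsion and Morse functions*, Astérisque 275 (2001).

[BL] J.-M. Bismut, J. Lott, *Flat vector bundles, direct images and higher real analytic torsion*, J. Amer. Math. Soc. 8 (1995), 291–363.

[BZ] J.-M. Bismut, W. Zhang, *Milnor and Ray–Singer metrics on the equivariant determinant of a flat vector bundle*, Geom. Funct. Anal. 4 (1994), 136–212.

[CF] P. E. Conner, E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[dR] G. de Rham, *Reidemeister's torsion invariant and rotations of $S^n$*, in Differential Analysis (Bombay Colloquium), Oxford University Press, 1964.

[FPR] P. M. Fitzpatrick, J. Pejsachowicz, L. Recht, *Spectral flow and bifurcation of critical points of strongly-indefinite functionals, Part I*, J. Funct. Anal. 162 (1999), 52–95.

[GPW] D. Garrisi, A. Portaluri, L. Wu, *Fixed-space indices and symmetry breaking in variational problems*, arXiv:2611.19490.

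[IJSW] M. Izydorek, J. Janczewska, M. Starostka, N. Waterstraat, *The equivariant spectral flow and bifurcation for functionals with symmetries, Part I*, arXiv:2306.01170.

[IJW] M. Izydorek, J. Janczewska, N. Waterstraat, *The equivariant spectral flow and bifurcation of periodic solutions of Hamiltonian systems*, arXiv:2104.01586.

[LR] J. Lott, M. Rothenberg, *Analytic torsion for group actions*, J. Differential Geom. 34 (1991), 431–481.

[Pe] J. Pejsachowicz, *The family index theorem and bifurcation of solutions of nonlinear elliptic BVP*, arXiv:1107.1727.

[PW] J. Pejsachowicz, N. Waterstraat, *Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type*, arXiv:1307.1043.

[SW] J. Smoller, A. G. Wasserman, *Bifurcation and symmetry-breaking*, Invent. Math. 100 (1990), 63–95.

[Wal] F. Waldhausen, *Algebraic K-theory of spaces, a manifold approach*, in Current Trends in Algebraic Topology, CMS Conf. Proc. 2, 1982.

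[Wat] N. Waterstraat, *A family index theorem for periodic Hamiltonian systems and bifurcation*, arXiv:1305.5679.
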